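\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cOE}{\mathcal{O}_E}
\newcommand{\cOF}{\mathcal{O}_F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmFM}{\mathrm{FM}}
\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
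\newcommand{\la}{\lambda}
\newcommand{\lT}[1]{{}^{\mathrm{t}}#1}
\newcommand{\thetaK}{\theta^{\mathrm{Kudla}}}
\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Geometric Unitary Kudla Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Raum's theorem that symmetric formal Fourier--Jacobi series over a CM field are Hermitian Hilbert modular forms, and hence of the modularity of Kudla's Chow-valued generating series on unitary Shimura varieties.
The proof rests on one inequality between the Fourier coefficients of a Jacobi form, which we derive from the mean value inequality and the ergodicity of~$\SL_2(\ZZ)$ on a torus.
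It treats all CM fields, cogenera, and arithmetic types at once, and does not pass through cusp forms.

\medskip\noindent
\textbf{Kudla Conjecture $\cdot$ Unitary Shimura varieties $\cdot$ Formal Fourier--Jacobi series}

\smallskip\noindent
\textbf{MSC Primary: 14C25 $\cdot$ MSC Secondary: 11F50, 11F55}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Special cycles on orthogonal and unitary Shimura varieties behave like the representation numbers of a definite lattice.
Kudla and Millson~\cite{KM} proved that their cohomology classes are the Fourier coefficients of modular forms, and Kudla~\cite{Ku97} asked whether their classes in the Chow group are, too.
In the unitary case, this modularity underlies Liu's arithmetic theta lifting~\cite{Liu} and appears as a hypothesis in the arithmetic inner product formula of Li and Liu~\cite{LL}.

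For divisors, the question was answered by Borcherds~\cite{Bo} and Yuan--Zhang--Zhang~\cite{YZZ} in the orthogonal case, and by Liu~\cite{Liu} and Hofmann~\cite{Ho} in the unitary case.
An argument of Zhang~\cite{Zh}, which Liu carried over to unitary groups, reduces higher codimension to the convergence of the generating series.
Raum~\cite{Ra} recently established this convergence over every CM field.
The purpose of this paper is to give a much shorter proof of his results.

Let~$E/F$ be a CM field, and let~$L$ be a Hermitian $\cOE$-lattice that has signature~$(p,1)$ at one infinite place and is positive definite at the others.
Let~$X$ be the quotient of the associated complex ball by a neat congruence subgroup of~$\mathrm{U}(L)$ that acts trivially on~$L^\vee/L$.
The special cycles of codimension~$g$ on~$X$ are the coefficients of a formal Fourier series~$\thetaK_L$, whose components are indexed by a basis of the incoherent Weil representation~$\widetilde\rho^{(g)}_L$.
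We recall the definitions in Section~\ref{sec:kudla}.
Write~$\rmM^{(g)}_k(\rho)$ for the space of Hermitian Hilbert modular forms of genus~$g$, weight~$k$, and type~$\rho$.

\begin{maintheorem}[Unitary geometric Kudla Conjecture; Raum]
\label{main:kudla}
For every~$g \ge 1$ we have
\[
  \thetaK_L \in \rmM^{(g)}_{p+1}\big(\widetilde\rho^{(g)}_L\big) \otimes \CH^g(X).
\]
\end{maintheorem}

Zhang's argument shows that each linear functional on the Chow group maps~$\thetaK_L$ to a symmetric formal Fourier--Jacobi series.
This is a formal sum of Jacobi forms, indexed by Hermitian matrices of a size~$h$ called the cogenus, whose Fourier coefficients have the $\GL_g(\cOE)$-symmetry of a modular form.
Let~$\rmFM^{(g,h)}_k(\rho)$ be the space of these series; see Definition~\ref{def:formal}.
The substance of Theorem~\ref{main:kudla} is the following statement.

\begin{maintheorem}[Automatic convergence; Raum]
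\label{main:convergence}
Let~$1 \le h < g$ and~$k \in \ZZ$, and let~$\rho$ be an arithmetic type. Then
\[
  \rmFM^{(g,h)}_k(\rho) = \rmM^{(g)}_k(\rho).
\]
\end{maintheorem}

The first results of this kind, due to Aoki~\cite{Ao} and Ibukiyama--Poor--Yuen~\cite{IPY}, concern Siegel modular forms of genus~$2$.
Bruinier and Raum~\cite{BR,BRc} treated the Siegel modular group of any genus, Xia~\cite{Xia} norm-Euclidean imaginary quadratic fields, and Aoki--Ibukiyama--Poor~\cite{AIP} paramodular groups.
Raum's proof of Theorem~\ref{main:convergence} continues this line of work.
It uses vanishing bounds and dimension counts to show that formal series are algebraic over the ring of modular forms.
It then identifies them with meromorphic modular forms, and excludes poles by a transversality theorem.
Two further reductions handle nontrivial~$\rho$ and~$h > 1$.
Pollack~\cite{Po24,Po26} found a second method, which estimates Fourier coefficients inductively by means of a quantitative Sturm bound for cusp forms and the reduction theory of positive definite indices.
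His theorem covers many tube domains, but it is set over~$\QQ$, in cogenus~$1$, and assumes that formal expansions are given at all cusps.

We now outline our proof, which shares with Pollack's the plan of bounding late Fourier coefficients by early ones.
After fixing notation in Section~\ref{sec:forms}, we consider in Section~\ref{sec:growth} Jacobi forms~$\phi$ for~$\SL_2(\cOF)$ of fixed weight and varying index~$m$.
Theorem~\ref{thm:key} states that for every~$\eps > 0$ we have
\[
  \|c(\phi;n,r)\| \le \exp(\eps\nu) \max_{\Tr(n') \le \nu/2} \|c(\phi;n',r')\|,
\]
provided that~$\nu = \Tr(n)$ is large and~$\Tr(m) \le g\nu$.
Given a normalized sequence of counterexamples, we take the $\nu$-th roots of their invariant absolute values and pass to the upper limit.
The weight disappears, and the limit is a bounded invariant function that satisfies the mean value inequality in the modular variable.
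By ergodicity it is constant almost everywhere.
The constant is less than~$1$, because the early coefficients are exponentially small.
This contradicts the normalization.

In Section~\ref{sec:convergence} we apply the inequality to a symmetric series, after moving the largest diagonal entry of a Fourier index into the top left corner.
Induction on the trace shows that the coefficients grow subexponentially, and Theorem~\ref{main:convergence} follows.
Section~\ref{sec:kudla} contains Zhang's argument and the proof of Theorem~\ref{main:kudla}.
Apart from classical facts on the Hilbert modular group and the Weil representation, we quote two results, both of which are also used in~\cite{Ra}: a set of generators of~$\SU_{g,g}(\cOF)$, and Liu's theorem on divisors.

\begin{mainremark}
Specializations of Jacobi forms to torsion points are central to~\cite{AIP,BRc,Ra}.
In~\cite[Section~1]{Ra}, Raum observes that specializations at~$z = \alpha\tau + \beta$ with small~$\alpha$ retain a high vanishing order, and exploits this through the transitive action of~$\SL_2(\cOF)$ on suitable torsion points.
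Our use of small~$\alpha$ and of ergodicity is an analytic counterpart of his idea.
Lemma~\ref{la:liouville} is a simple instance of the Liouville property for foliations of finite measure (see Garnett~\cite{Ga}), and the last step in the proof of Theorem~\ref{thm:key} is the usual proof of Hartogs' Lemma.
Unlike Pollack's polynomial bounds, our estimate is not effective.
\end{mainremark}

\section{Hermitian Hilbert modular and Jacobi forms}
\label{sec:forms}

Our definitions agree with those of~\cite{Ra}.
Let~$n_F = [F:\QQ]$, and use a CM type to identify $F_\RR \subset E_\RR = E \otimes_\QQ \RR$ with $\RR^{n_F} \subset \CC^{n_F}$.
We write~$\Nm$ for the product of the components of an element of~$E_\RR$.
For a square matrix~$x$ over~$E_\RR$, we let~$\Tr(x)$ be the sum of the traces of its components, and put $e(x) = \exp(2\pi i \Tr(x))$.
The conjugate transpose of~$a$ is~$a^\dagger$, and~$t[a] = a^\dagger t a$.
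Inequalities between Hermitian matrices, in particular between elements of~$F_\RR$, are required to hold at every infinite place.

\subsection{Hermitian Hilbert modular forms}

Let $\HS_{E,g}$ be the set of $\tau \in \Mat_g(E_\RR)$ with $\Im(\tau) = (\tau - \tau^\dagger)/2i > 0$, and let~$\HS_F = \HS_{E,1}$.
The group
\[
  \SU_{g,g}(\cOF) = \{ \ga \in \SL_{2g}(\cOE) : \ga^\dagger J \ga = J \},
  \qquad J = \begin{psm} 0 & -1_g \\ 1_g & 0 \end{psm},
\]
acts on functions on~$\HS_{E,g}$ by
\[
  \big(f |_k \begin{psm} a & b \\ c & d \end{psm}\big)(\tau)
  = \Nm(\det(c\tau+d))^{-k} f\big((a\tau+b)(c\tau+d)^{-1}\big).
\]
It contains the elements
\[
  \trans(b) = \begin{psm} 1 & b \\ 0 & 1 \end{psm},\ \ b \in \Herm_g(\cOE),
  \qquad
  \rot(a) = \begin{psm} a & 0 \\ 0 & (a^\dagger)^{-1} \end{psm},\ \ a \in \GL_g(\cOE),\ \det(a) \in \cOF^\times .
\]
We embed~$\SU_{g-h,g-h}(\cOF)$ by means of the top left corners of the four blocks.
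In the case of $\SU_{1,1}(\cOF) = \SL_2(\cOF)$ we denote this embedding by~$\iota$.

An \emph{arithmetic type} is a finite dimensional complex representation~$\rho$ of~$\SU_{g,g}(\cOF)$ that is trivial on the principal congruence subgroup of some level~$N$.
Since its image is finite, we can fix an invariant Hermitian norm~$\|\cdot\|$ on its representation space~$V(\rho)$.
The space~$\rmM^{(g)}_k(\rho)$ consists of the holomorphic functions $f : \HS_{E,g} \to V(\rho)$ that satisfy
\begin{equation}
\label{eq:covariance}
  f |_k \ga = \rho(\ga) f
\end{equation}
for all~$\ga \in \SU_{g,g}(\cOF)$, and that are holomorphic at infinity if~$g = 1$ and~$F = \QQ$.

\begin{proposition}
\label{prop:generators}
For~$g \ge 2$, the group~$\SU_{g,g}(\cOF)$ is generated by~$\iota(\SL_2(\cOF))$ and the elements~$\trans(b)$ and~$\rot(a)$.
\end{proposition}

\begin{proof}
As in~\cite{Ra}, we invoke~\cite[Theorem~9.2.6]{HO} for the ring~$\cOE$ with form parameter~$\cOF$.
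It says that~$\SU_{g,g}(\cOF)$ is generated by the elements~$\trans(b)$, $\trans(b)^\dagger$, and~$\rot(a)$ with~$a$ an elementary matrix.
Now $\trans(b)^\dagger = J \trans(-b) J^{-1}$, and~$J$ is a product of conjugates of $\iota\begin{psm} 0 & -1 \\ 1 & 0 \end{psm}$ by elements~$\rot(a)$ with~$a$ a permutation matrix.
\end{proof}

Fourier indices will lie in the lattice~$\Lambda_g$ of those~$t \in \Herm_g(E)$ for which $\Tr(tb) \in \frac1N\ZZ$ for all~$b \in \Herm_g(\cOE)$.
The entries of a positive semi-definite matrix are bounded by its trace, so that
\begin{equation}
\label{eq:count}
  \#\{ t \in \Lambda_g : t \ge 0,\ \Tr(t) \le s \} \ll (1+s)^{n_F g^2}.
\end{equation}

\subsection{Symmetric formal Fourier--Jacobi series}

Given~$1 \le h < g$, we write
\[
  \tau = \begin{pmatrix} \tau_1 & \lT{z} \\ w & \tau_2 \end{pmatrix},
  \qquad
  t = \begin{pmatrix} n & r^\dagger \\ r & m \end{pmatrix},
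\]
where~$\tau_2$ and~$m$ have size~$h \times h$.
Let~$Q_h$ be the group generated by~$\SU_{g-h,g-h}(\cOF)$, all~$\trans(b)$, and all $\rot\begin{psm} 1 & 0 \\ \la & 1 \end{psm}$ with~$\la \in \Mat_{h,g-h}(\cOE)$.

A \emph{Jacobi form} of cogenus~$h$, weight~$k$, type~$\rho$, and index~$m \in \Lambda_h$ is a holomorphic function $\phi : \HS_{E,g-h} \times \Mat_{h,g-h}(E_\RR)^2 \to V(\rho)$ such that $\phi(\tau_1,z,w)\, e(m\tau_2)$ satisfies~\eqref{eq:covariance} for all~$\ga \in Q_h$.
It has an absolutely convergent expansion
\[
  \phi(\tau_1,z,w)\, e(m\tau_2) = \sum_{n,r} c(\phi;n,r)\, e(t\tau)
\]
over the~$t \in \Lambda_g$ with bottom right block~$m$.
If~$F = \QQ$ and~$h = g-1$, one also requires that only~$t \ge 0$ occur.

\begin{definition}
\label{def:formal}
The space~$\rmFM^{(g,h)}_k(\rho)$ of \emph{symmetric formal Fourier--Jacobi series} consists of the formal sums $f = \sum_{m \in \Lambda_h} \phi_m\, e(m\tau_2)$ of Jacobi forms~$\phi_m$ of cogenus~$h$, weight~$k$, type~$\rho$, and index~$m$, whose coefficients $c(f;t) = c(\phi_m;n,r)$ satisfy
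\begin{equation}
\label{eq:symmetry}
  c(f;t[a]) = \Nm(\det a)^k\, \rho(\rot(a))^{-1}\, c(f;t)
  \quad\text{for all } a \in \GL_g(\cOE) \text{ with } \det(a) \in \cOF^\times .
\end{equation}
\end{definition}

Relation~\eqref{eq:symmetry} is~\eqref{eq:covariance} for~$\ga = \rot(a)$, read coefficient by coefficient.
It implies that $\|c(f;t[a])\| = \|c(f;t)\|$.
Fourier--Jacobi expansion identifies~$\rmM^{(g)}_k(\rho)$ with a subspace of~$\rmFM^{(g,h)}_k(\rho)$.
The next lemma, whose first part is Koecher's principle, lets us work in cogenus~$g-1$ throughout.

\begin{lemma}
\label{la:koecher}
If~$f \in \rmFM^{(g,h)}_k(\rho)$, then~$c(f;t) = 0$ unless~$t \ge 0$, and~$f \in \rmFM^{(g,g-1)}_k(\rho)$.
\end{lemma}

\begin{proof}
Suppose that~$c(f;t) \ne 0$ and~$t \not\ge 0$.
Then~$F \ne \QQ$ or~$h \le g-2$.
Choose~$v \in E^g$ with~$v_1 = 1$ such that~$t[v]$ is negative at some place, and an integer~$q > 0$ with~$qv \in \cOE^g$.
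If~$F \ne \QQ$, take a totally positive unit~$\eta \equiv 1 \pmod q$ of~$\cOF$ that is greater than~$1$ at this place and less than~$1$ at the others, and set $a_j = 1 + (\eta^j - 1)\, v\, (1,0,\ldots,0)$.
If~$F = \QQ$, set $a_j = 1 + jq^2\, v\, (-v_2,1,0,\ldots,0)$.
In both cases~\eqref{eq:symmetry} applies to~$a_j$, the bottom right block of~$t[a_j]$ is~$m$, and $\Tr(t[a_j]) \to -\infty$ as~$j \to \infty$.
Hence the terms of the Fourier series of~$\phi_m\, e(m\tau_2)$ at~$\tau = i 1_g$ are unbounded, which is absurd.

Now let~$m' \in \Lambda_{g-1}$ have bottom right block~$m \in \Lambda_h$.
The sum of the terms~$c(f;t)\, e(t\tau)$ with bottom right block~$m'$ is a Fourier coefficient of~$\phi_m\, e(m\tau_2)$ with respect to the translations $\tau \mapsto \tau + \diag(0,b)$, $b \in \Herm_{g-1}(E_\RR)$.
These translations commute with~$Q_{g-1} \subseteq Q_h$.
The sum is therefore holomorphic and satisfies~\eqref{eq:covariance} for~$\ga \in Q_{g-1}$.
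\end{proof}

\section{Growth of Jacobi forms}
\label{sec:growth}

In this section we prove the inequality stated in the introduction.
We fix~$E$, $g \ge 2$, $k$, and~$\rho$.
Implied constants may depend on them, but never on a Jacobi form or its index.
All Jacobi forms have cogenus~$g-1$ and are supported on indices~$t \ge 0$.
In particular, $m \ge 0$ if~$\phi \ne 0$.
We write~$\tau \in \HS_F$ in place of~$\tau_1$, and~$y = \Im(\tau)$.

We need three classical facts on the Hilbert modular group; see~\cite[Chapter~I]{Fr}.
\begin{enumerate}
\item[(H1)] The quotient~$\SL_2(\cOF) \backslash \HS_F$ has finite hyperbolic volume.
\item[(H2)] There are a finite set~$\Sigma \subset \SL_2(F)$ and~$\delta > 0$ such that each point of~$\HS_F$ equals~$\ga\sigma\tau'$ with $\ga \in \SL_2(\cOF)$, $\sigma \in \Sigma$, and~$\Im(\tau') > \delta$. If~$F = \QQ$, we take~$\Sigma = \{1\}$.
\item[(H3)] If~$F \ne \QQ$ and a holomorphic function~$f$ on~$\HS_F$ is invariant in weight~$k$ under a congruence subgroup, then for each~$\sigma \in \SL_2(F)$ the Fourier series of~$f |_k \sigma$ is supported on indices~$n \ge 0$.
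\end{enumerate}

\subsection{Specializations and the maximum principle}

Given a pair~$x = (\alpha,\beta)$ of column vectors in~$E_\RR^{g-1}$, we define a holomorphic function on~$\HS_F$ by
\begin{equation}
\label{eq:specialization}
\begin{aligned}
  \phi[x](\tau)
  &= e(m[\alpha]\tau)\, \phi\big(\tau,\, \bar\alpha\tau + \bar\beta,\, \alpha\tau + \beta\big) \\
  &= \sum_{n,r} c(\phi;n,r)\, e\Big( t\big[\begin{psm} 1 \\ \alpha \end{psm}\big] \tau + r^\dagger\beta + \beta^\dagger r \Big).
\end{aligned}
\end{equation}
For~$\la \in \cOE^{g-1}$ and $\ga = \begin{psm} a & b \\ c & d \end{psm} \in \SL_2(\cOF)$, covariance under~$Q_{g-1}$ yields
\begin{equation}
\label{eq:laws}
\begin{aligned}
  \phi[\alpha,\beta+\la] &= \rho\big(\trans\begin{psm} 0 & \la^\dagger \\ \la & 0 \end{psm}\big)\, \phi[\alpha,\beta], \\
  \phi[\alpha+\la,\beta] &= e(-\la^\dagger m\beta - \beta^\dagger m\la)\, \rho\big(\rot\begin{psm} 1 & 0 \\ \la & 1 \end{psm}\big)\, \phi[\alpha,\beta], \\
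  \phi[x] \big|_k \ga &= e(\kappa)\, \rho(\iota(\ga))\, \phi[x\ga],
\end{aligned}
\end{equation}
where $x\ga = (\alpha',\beta') = (a\alpha + c\beta,\, b\alpha + d\beta)$ and
\[
  \kappa = ab\, m[\alpha] + bc\, (\alpha^\dagger m\beta + \beta^\dagger m\alpha) + cd\, m[\beta] \in F_\RR .
\]
To check the last formula, put~$j = c\tau + d$, $z = \bar\alpha'\tau + \bar\beta'$, and~$w = \alpha'\tau + \beta'$, and combine
\[
  \phi(\ga\tau, z/j, w/j) = \Nm(j)^k\, e(c\, \lT{z} m w / j)\, \rho(\iota(\ga))\, \phi(\tau,z,w)
\]
with the identity $m[\alpha]\, \ga\tau + c\, \lT{z} m w / j = m[\alpha']\tau + \kappa$.

Let~$T = (E_\RR^{g-1} / \cOE^{g-1})^2$.
By~\eqref{eq:laws}, the formula
\[
  \hat\phi(\tau,x) = \Nm(y)^{k/2}\, \| \phi[x](\tau) \|
\]
defines a continuous function on~$\HS_F \times T$ that satisfies $\hat\phi(\ga\tau,x) = \hat\phi(\tau,x\ga)$ for~$\ga \in \SL_2(\cOF)$.
Note that neither the torus~$T$ nor this relation depends on~$m$.

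\begin{lemma}
\label{la:maximum}
There is a compact set~$K \subset \HS_F$ such that for every Jacobi form~$\phi$, with $\|\phi\|_K = \max_{K \times T} \hat\phi$, we have
\begin{align}
\label{eq:supbound}
  \hat\phi(\tau,x) &\ll \max\{ \Nm(y), \Nm(y)^{-1} \}^{|k|/2}\, \|\phi\|_K, \\
\label{eq:hecke}
  \|c(\phi;n,r)\| &\ll (1 + \Tr(n))^{n_F |k|}\, \|\phi\|_K .
\end{align}
\end{lemma}

\begin{proof}
For~$\sigma \in \Sigma$, the group~$\sigma^{-1} \SL_2(\cOF)\, \sigma$ contains the translations by a lattice in~$F_\RR$.
We can thus choose a compact set~$K$ such that~$\SL_2(\cOF) K$ contains~$\sigma\tau''$ whenever~$\sigma \in \Sigma$ and $\Im(\tau'') = (\delta,\ldots,\delta)$.

If~$x$ has entries in~$E$, then~$\phi[x]$ is invariant under a congruence subgroup by~\eqref{eq:laws}.
Hence $G = \phi[x] |_k \sigma$ is a Fourier series with non-negative exponents, by~(H3) if~$F \ne \QQ$ and by~\eqref{eq:specialization} if~$F = \QQ$.
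On the set~$\Im(\tau') > \delta$ it is the Poisson integral of its values on $\Im(\tau'') = (\delta,\ldots,\delta)$, and so its norm is bounded by the supremum of theirs.
Since $\hat\phi(\sigma\tau',x) = \Nm(\Im \tau')^{k/2} \|G(\tau')\|$, we obtain
\begin{equation}
\label{eq:cusp}
  \hat\phi(\sigma\tau',x) \le \Nm(\Im(\tau')/\delta)^{|k|/2}\, \|\phi\|_K
  \quad\text{if } \Im(\tau') > \delta .
\end{equation}
By continuity this holds for all~$x \in T$.

Write~$\tau = \ga\sigma\tau'$ as in~(H2), so that $\hat\phi(\tau,x) = \hat\phi(\sigma\tau',x\ga)$.
The bottom row~$(c,d)$ of~$(\ga\sigma)^{-1}$ has bounded denominators.
Therefore $|\Nm(c\tau+d)| \gg \Nm(y)$ if~$c \ne 0$, and $|\Nm(c\tau+d)| \gg 1$ if~$c = 0$.
Inserting $\Nm(\Im \tau') = \Nm(y)\, |\Nm(c\tau+d)|^{-2}$ into~\eqref{eq:cusp} gives~\eqref{eq:supbound}.

Finally, $c(\phi;n,r)\, e(iny)$ is a Fourier coefficient of the periodic function $(\xi,\beta) \mapsto \phi[0,\beta](\xi + iy)$ on~$F_\RR \times E_\RR^{g-1}$.
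We obtain~\eqref{eq:hecke} from~\eqref{eq:supbound} by taking all components of~$y$ equal to~$(1 + \Tr(n))^{-1}$.
\end{proof}

\subsection{A Liouville property}

We equip~$\HS_F$ with the hyperbolic measure and~$T$ with the Haar measure.
Let~$B_R(\tau) \subset \HS_F$ be the product of the hyperbolic discs of radius~$R$ about the components of~$\tau$.
The disc model shows that the value at~$\tau$ of a plurisubharmonic function is at most its mean over~$B_R(\tau)$.

\begin{lemma}
\label{la:liouville}
Let $u : \HS_F \times T \to [0,1]$ be a Borel function with $u(\ga\tau,x) = u(\tau,x\ga)$ for all~$\ga \in \SL_2(\cOF)$.
Assume that~$u(\tau,x)$ is at most the mean of~$u(\,\cdot\,,x)$ over~$B_R(\tau)$ for all~$\tau$, $x$, and~$R$.
Then~$u$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Put~$u_\tau = u(\tau,\,\cdot\,) \in L^2(T)$.
Let~$Y_R$ be the quotient of $\{ (\tau,\tau') : \tau' \in B_R(\tau) \}$ by the diagonal action of~$\SL_2(\cOF)$.
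It has finite measure by~(H1), the measure is preserved by swapping~$\tau$ and~$\tau'$, and the scalar product~$\langle u_\tau, u_{\tau'} \rangle$ is a function on~$Y_R$.
Hence
\[
  \int_{Y_R} \| u_\tau - u_{\tau'} \|^2
  = 2 \int_{Y_R} \langle u_\tau,\, u_\tau - u_{\tau'} \rangle
  \le 0,
\]
where the inequality follows from the assumption upon integrating over~$\tau'$ first.
Since~$R$ is arbitrary, $u_\tau$ equals a fixed~$u_0 \in L^2(T)$ for almost all~$\tau$, and~$u_0$ is invariant under~$\SL_2(\cOF)$.

The Fourier coefficients of~$u_0$ are square summable and constant on $\SL_2(\ZZ)$-orbits of characters.
The orbit of a character~$(\chi_1,\chi_2)$ of~$T$ contains $(\chi_1\chi_2^j, \chi_2)$ and $(\chi_1, \chi_1^j\chi_2)$ for all~$j \in \ZZ$, so it is infinite unless the character is trivial.
Thus~$u_0$ is constant.
\end{proof}

\subsection{The coefficient bound}

We now combine the two lemmas.

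\begin{theorem}
\label{thm:key}
For every~$\eps > 0$ there is~$\nu_0 > 0$ with the following property.
If~$\phi$ is a Jacobi form of index~$m$, and~$\nu = \Tr(n)$ satisfies~$\nu \ge \nu_0$ and~$\Tr(m) \le g\nu$, then for all~$r$ we have
\[
  \|c(\phi;n,r)\| \le \exp(\eps\nu)\, \max\big\{ \|c(\phi;n',r')\| : \Tr(n') \le \nu/2 \big\}.
\]
\end{theorem}

\begin{proof}
Otherwise there are counterexamples~$\phi_j \ne 0$ of index~$m_j$ with~$\nu_j \to \infty$ and~$\Tr(m_j) \le g\nu_j$.
By Lemma~\ref{la:maximum} we may scale them so that~$\|\phi_j\|_K = 1$.
Applying~\eqref{eq:hecke} to the coefficient that violates the inequality, we find that
\begin{equation}
\label{eq:early}
  \|c(\phi_j;n,r)\| \ll (1+\nu_j)^{n_F|k|} \exp(-\eps\nu_j)
  \quad\text{whenever } \Tr(n) \le \nu_j/2 .
\end{equation}
We set
\[
  u_j = \hat\phi_j^{\,1/\nu_j},
  \qquad
  u = \limsup_{j \to \infty} u_j .
\]
By~\eqref{eq:supbound}, the~$u_j$ are locally uniformly bounded and~$0 \le u \le 1$.
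Recall that every positive power of the norm of a holomorphic function is plurisubharmonic.

\emph{Step 1: The function~$u$ equals a constant~$u_0$ almost everywhere.}
It inherits the invariance of the~$\hat\phi_j$.
Since $\Nm(y)^{k/(2\nu_j)} \to 1$, we have $u(\tau,x) = \limsup \|\phi_j[x](\tau)\|^{1/\nu_j}$.
By Fatou's Lemma the mean value inequality in~$\tau$ passes to the upper limit, and Lemma~\ref{la:liouville} applies.

\emph{Step 2: We have~$u_0 < 1$.}
Consider the nonempty open set on which~$y > 1$ and $\Tr(\alpha^\dagger\alpha) < 1/(8g)$.
There we have~$\Tr(m_j[\alpha]) \le \nu_j/8$.
Let~$t \ge 0$ be an index of~$\phi_j$, and let $s = t\big[\begin{psm} 1 \\ \alpha \end{psm}\big] \ge 0$ be its exponent in~\eqref{eq:specialization}.
The corresponding term has norm at most $\|c(\phi_j;n,r)\| \exp(-2\pi \Tr(s))$.
From $\begin{psm} 1 \\ 0 \end{psm} = \begin{psm} 1 \\ \alpha \end{psm} - \begin{psm} 0 \\ \alpha \end{psm}$ and~$t \ge 0$ we get $n \le 2s + 2m_j[\alpha]$, and therefore
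\[
  \Tr(s) \ge \tfrac12 \Tr(n) - \tfrac18 \nu_j \ge \tfrac14 \Tr(n)
  \quad\text{if } \Tr(n) > \nu_j/2 .
\]
We estimate these terms by~\eqref{eq:hecke} and the remaining ones by~\eqref{eq:early}, and count both by~\eqref{eq:count}.
With a constant~$A$ independent of~$j$, this yields
\[
  \|\phi_j[x](\tau)\| \ll (1+\nu_j)^A \big( \exp(-\pi\nu_j/4) + \exp(-\eps\nu_j) \big).
\]
Thus $u_0 \le \max\{ \exp(-\pi/4), \exp(-\eps) \} < 1$.

\emph{Step 3: This contradicts~$\|\phi_j\|_K = 1$.}
The map $(\tau,\alpha,\beta) \mapsto (\tau,z,w)$ in~\eqref{eq:specialization} is a diffeomorphism onto $\HS_F \times E_\RR^{g-1} \times E_\RR^{g-1}$, since $w - \bar z = 2iy\alpha$.
In the holomorphic coordinates~$P = (\tau,z,w)$ we have
\[
  u_j = \psi_j\, \|\phi_j\|^{1/\nu_j}
  \quad\text{with}\quad
  \log \psi_j = \frac{k}{2\nu_j} \log \Nm(y) - 2\pi \Tr\Big( y\, \frac{m_j[\alpha]}{\nu_j} \Big).
\]
The functions~$\log\psi_j$ are locally equicontinuous, because the matrices~$m_j/\nu_j$ are bounded.
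By our normalization there are points~$P_j$ in a fixed compact set with~$u_j(P_j) = 1$.
Along a subsequence they converge to a point~$P$.
Fix~$C > 1$ with~$Cu_0 < 1$.
Let~$D_j$ be the Euclidean ball of radius~$R$ about~$P_j$, where~$R$ is so small that for all large~$j$ in the subsequence~$D_j$ lies in a fixed compact neighborhood of~$P$ and $\psi_j(P_j) \le C\psi_j$ on~$D_j$.
The mean value inequality for~$\|\phi_j\|^{1/\nu_j}$ gives
\[
  1 = u_j(P_j) \le \frac{C}{\operatorname{vol}(D_j)} \int_{D_j} u_j .
\]
By Fatou's Lemma and Step~1, the upper limit of the right hand side is at most~$Cu_0 < 1$.
\end{proof}

\section{Convergence of formal Fourier--Jacobi series}
\label{sec:convergence}

The symmetry under permutation matrices allows us to apply Theorem~\ref{thm:key} to every Fourier coefficient of large trace.

\begin{proposition}
\label{prop:subexponential}
For every~$\eps > 0$ there is~$s_0 > 0$ such that for all~$f \in \rmFM^{(g,h)}_k(\rho)$ and all~$t$ we have
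\[
  \|c(f;t)\| \le C_f \exp(\eps \Tr(t)),
  \quad\text{where}\quad
  C_f = \max_{\Tr(t') \le s_0} \|c(f;t')\| .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{la:koecher} we may assume that~$h = g-1$ and~$t \ge 0$.
Take~$\nu_0$ from Theorem~\ref{thm:key} for~$\eps/2$, and set~$s_0 = g\nu_0$.
We use induction on~$\Tr(t) \in \frac1N \ZZ_{\ge 0}$, the case~$\Tr(t) \le s_0$ being clear.
Let~$\Tr(t) > s_0$.
Replacing~$t$ by~$t[a]$ for a permutation matrix~$a$ changes neither~$\Tr(t)$ nor~$\|c(f;t)\|$.
We can therefore assume that its top left entry satisfies $\nu = \Tr(n) \ge \Tr(t)/g$.
Then~$\nu \ge \nu_0$ and~$\Tr(m) \le g\nu$.
Every index of~$\phi_m$ with~$\Tr(n') \le \nu/2$ has trace at most~$\Tr(t) - \nu/2$.
Theorem~\ref{thm:key} and the induction hypothesis give
\[
  \|c(f;t)\| \le \exp(\eps\nu/2) \cdot C_f \exp\big(\eps(\Tr(t) - \nu/2)\big) = C_f \exp(\eps\Tr(t)). \qedhere
\]
\end{proof}

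\begin{proof}[Proof of Theorem~\ref{main:convergence}]
Let~$f \in \rmFM^{(g,h)}_k(\rho)$.
If~$t \ge 0$ and~$\Im(\tau) \ge \eps 1_g$, then $|e(t\tau)| \le \exp(-2\pi\eps\Tr(t))$.
By Lemma~\ref{la:koecher}, Proposition~\ref{prop:subexponential}, and~\eqref{eq:count}, the series $\sum_t c(f;t)\, e(t\tau)$ converges absolutely and locally uniformly on~$\HS_{E,g}$.
Its sum satisfies~\eqref{eq:covariance} for~$\ga \in Q_h$, since every~$\phi_m\, e(m\tau_2)$ does, and for~$\ga = \rot(a)$ by~\eqref{eq:symmetry}.
Proposition~\ref{prop:generators} shows that it belongs to~$\rmM^{(g)}_k(\rho)$.
\end{proof}

\section{Application to the Kudla Conjecture}
\label{sec:kudla}

It remains to check that the generating series meets the conditions of Definition~\ref{def:formal}.
This is due to Zhang~\cite{Zh} and Liu~\cite{Liu}; see also~\cite{YZZ} and~\cite[Section~5]{Ra}.
We include the argument, stated for arbitrary Schwartz functions.

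Let~$V = L \otimes \QQ$, with Hermitian form~$\langle\,\cdot\,,\,\cdot\,\rangle$ linear in the second variable.
Let~$\mathcal D$ be the space of negative lines in~$V$ at the indefinite place, $\Gamma \subset \mathrm{U}(V)$ a neat congruence subgroup, and~$X = \Gamma \backslash \mathcal D$.
Chow groups have complex coefficients, and~$\omega \in \CH^1(X)$ is the class of the dual of the Hodge bundle.
For a totally positive definite subspace~$U \subset V$, let~$\Gamma_U$ be its pointwise stabilizer in~$\Gamma$, and let~$X_U$ be the variety attached in the same way to~$U^\perp$ and~$\Gamma_U$.
The natural morphism $i_U : X_U \to X$ is finite, and the Hodge bundle pulls back to the Hodge bundle.
Given~$\la \in V^g$ with span~$U$, we put $t(\la) = \frac12 (\langle \la_i,\la_j \rangle)_{i,j}$ and
\[
  Z(\la) = \omega^{g - \dim U} \cap i_{U*}[X_U] \in \CH^g(X)
\]
if~$U$ is totally positive definite, and~$Z(\la) = 0$ otherwise.
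For a $\Gamma$-invariant Schwartz function~$\varphi$ on the finite adelic points of~$V^g$, Kudla's generating series is
\[
  \theta_V(\varphi;\tau) = \sum_{\la \in \Gamma \backslash V^g} \varphi(\la)\, Z(\la)\, e(t(\la)\tau).
\]
Its coefficients are finite sums: in any $\Gamma$-stable lattice, the tuples with totally positive definite span and given~$t(\la)$ form finitely many $\Gamma$-orbits.

Let~$\varphi \mapsto \varphi|\ga$ denote the action of~$\ga^{-1} \in \SU_{g,g}(\cOF)$ in the Weil representation at the finite places, where~$V$ agrees with the nearby incoherent space.
We use the following standard properties; see~\cite{We,Ku94}.
\begin{enumerate}
\item[(W1)] The action commutes with~$\Gamma$, each~$\varphi$ is fixed by a congruence subgroup, and for~$\la \in V^g$ we have
\[
  (\varphi|\trans(b))(\la) = e(t(\la) b)\, \varphi(\la),
  \qquad
  (\varphi|\rot(a))(\la) = \Nm(\det a)^{\dim V} \varphi(\la a^{-1}).
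\]
\item[(W2)] The element~$\iota(\ga)$ acts on the variable~$\la_1$ alone, by the representation of genus~$1$. The representation attached to an orthogonal sum is the tensor product of those attached to the summands.
\item[(W3)] If~$U$ is totally positive definite, $\la' \in U^{g-1}$, and~$\psi$ is a Schwartz function of genus~$1$ for~$U$, then the Jacobi theta series $\vartheta_{\la'}(\psi;\tau) = \sum_{\xi \in U} \psi(\xi)\, e(t(\xi,\la')\tau)$ converges absolutely on~$\HS_{E,g}$ and satisfies $\vartheta_{\la'}(\psi) |_{\dim U}\, \iota(\ga) = \vartheta_{\la'}(\psi|\ga)$ for~$\ga \in \SL_2(\cOF)$.
\end{enumerate}

Let~$S$ be any finite dimensional space of $\Gamma$-invariant Schwartz functions that is stable under~$\SU_{g,g}(\cOF)$.
Its dual is an arithmetic type~$\rho_S$ via $(\rho_S(\ga) v)(\varphi) = v(\varphi|\ga)$, and the map $\varphi \mapsto \theta_V(\varphi)$ is a formal series~$\theta_S$ with coefficients in~$S^\vee \otimes \CH^g(X)$.
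The Weil representation~$\widetilde\rho^{(g)}_L$ and the series~$\thetaK_L$ are~$\rho_S$ and~$\theta_S$ for the span~$S$ of the indicator functions of the cosets in~$(L^\vee/L)^g$.
Here, as always for the Weil representation of a lattice, $L$ is understood to be even, so that this span is stable.

The geometric input is the case of divisors, which we state for one connected component of the Shimura variety.
It holds trivially if~$\dim V = 1$, since then~$X$ is a point.

\begin{theorem}[{Liu~\cite[Theorem~3.5]{Liu}}]
\label{thm:liu}
Let~$g = 1$, and let~$\ell$ be a linear functional on~$\CH^1(X)$.
Then~$\ell\,\theta_V(\varphi)$ converges absolutely on~$\HS_F$, and $\ell\,\theta_V(\varphi) |_{\dim V}\, \ga = \ell\,\theta_V(\varphi|\ga)$ for all~$\ga \in \SL_2(\cOF)$.
\end{theorem}

\begin{proposition}
\label{prop:formal}
For~$g \ge 2$ and every linear functional~$\ell$ on~$\CH^g(X)$, we have $\ell\,\theta_S \in \rmFM^{(g,g-1)}_{p+1}(\rho_S)$.
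\end{proposition}

\begin{proof}
Only indices~$t \ge 0$ occur.
Since~$Z(\la a) = Z(\la)$ and~$t(\la a) = t(\la)[a]$, property~(W1) shows that~$\ell\,\theta_S$ satisfies~\eqref{eq:covariance} coefficient by coefficient for all~$\trans(b)$ and~$\rot(a)$.
It remains to prove that each Fourier--Jacobi coefficient converges and satisfies~\eqref{eq:covariance} for~$\iota(\SL_2(\cOF))$.

Write~$\la = (\la_1,\la')$.
The part of~$\theta_V(\varphi)$ with bottom right block~$m$ is a finite sum, over $\Gamma$-orbits of~$\la' \in V^{g-1}$ with~$t(\la') = m$ and totally positive definite span~$U$, of the series
\[
  \Theta_{\la'}(\psi;\tau) = \sum_{\la_1 \in \Gamma_U \backslash V} \psi(\la_1)\, Z(\la_1,\la')\, e(t(\la_1,\la')\tau),
  \qquad \psi = \varphi(\,\cdot\,,\la').
\]
By~(W2) it suffices to show that~$\ell\,\Theta_{\la'}(\psi)$ converges absolutely and that
\begin{equation}
\label{eq:partial}
  \ell\,\Theta_{\la'}(\psi) \big|_{p+1}\, \iota(\ga) = \ell\,\Theta_{\la'}(\psi|\ga)
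\end{equation}
for every $\Gamma_U$-invariant~$\psi$.
By linearity we may assume that~$\psi = \psi_1 \otimes \psi_2$ with respect to~$V = U \oplus U^\perp$, where~$\psi_2$ is $\Gamma_U$-invariant.
For~$\la_1 = \xi + \eta$ with~$\xi \in U$ and~$\eta \in U^\perp$, we have
\[
  e(t(\la_1,\la')\tau) = e(t(\xi,\la')\tau)\, e(t(\eta)\tau_1),
  \qquad
  Z(\la_1,\la') = \omega^{g-1-\dim U} \cap i_{U*} Z(\eta),
\]
where~$Z(\eta) \in \CH^1(X_U)$.
Indeed, $(\la_1,\la')$ spans~$U + E\eta$, so the second identity follows from the definition if~$\eta \ne 0$, and from the projection formula if~$\eta = 0$.
With the functional $\ell' = \ell(\omega^{g-1-\dim U} \cap i_{U*}(\,\cdot\,))$ on~$\CH^1(X_U)$, we obtain
\[
  \ell\,\Theta_{\la'}(\psi;\tau) = \vartheta_{\la'}(\psi_1;\tau) \cdot \ell'\,\theta_{U^\perp}(\psi_2;\tau_1).
\]
By~(W3) and Theorem~\ref{thm:liu}, the factors converge absolutely and transform in weights~$\dim U$ and~$\dim U^\perp$, whose sum is~$p+1$.
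Together with~(W2) this gives~\eqref{eq:partial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:kudla}]
For every functional~$\ell$ on~$\CH^g(X)$ we have $\ell\,\theta_S \in \rmM^{(g)}_{p+1}(\rho_S)$, by Theorem~\ref{thm:liu} if~$g = 1$, and by Proposition~\ref{prop:formal} and Theorem~\ref{main:convergence} if~$g \ge 2$.
This space is finite dimensional, as is classical and for~$g \ge 2$ also follows from Proposition~\ref{prop:subexponential}.
Choose components of Fourier coefficients~$c_1,\ldots,c_d$ that form a basis of its dual space, and let~$f_1,\ldots,f_d$ be the dual basis.
Then every~$\ell$ annihilates $\theta_S - \sum_i f_i \otimes c_i(\theta_S)$, so this difference vanishes.
Hence
\[
  \theta_S \in \rmM^{(g)}_{p+1}(\rho_S) \otimes \CH^g(X)
\]
for every~$S$ as above, and in particular for the one that yields~$\thetaK_L$.
\end{proof}

\end{document}
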